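\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\vt}{\vartheta}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[The heat equation from a Boltzmann-like equation]{The heat equation for all times from a Boltzmann-like equation with weakly non-conserved momentum}
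\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the hard sphere Boltzmann equation on the three dimensional torus, with additional elastic collisions against fixed obstacles of density $\al$, in the diffusive scaling with Knudsen number $\e$. We prove that for $\e^2\ll\al\ll1$ the gas obeys the nonlinear heat equation at constant pressure, with the conductivity of the pure hard sphere gas. The initial temperature is any smooth positive function, and no smallness is required of its oscillation or of its derivatives. For suitably prepared data the kinetic solution exists for all times and the error is $O\big((\al+\e^2/\al)e^{-ct}\big)$. At the two ends of this range we obtain, again for all times and for large temperature variations, the coupled diffusion equations of Garrido and Lebowitz and the ghost effect equations with friction.
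\end{abstract}
\maketitle

\section{Introduction and results}

This paper concerns the kinetic model of Garrido and Lebowitz \cite{GL}, in which the particles of a gas collide with each other and with fixed obstacles. Mass and energy are conserved, while momentum is not. Esposito, Garrido, Lebowitz and Marra \cite{EGLM} proved that its diffusive limit is a pair of coupled diffusion equations. Their theorem applies to a fixed density of obstacles, a bounded time interval and profiles with small derivatives. As they point out, the transport coefficients diverge when the obstacles are removed. The model is a simplified version of a harder problem, namely heat conduction in an ordinary gas whose temperature varies by an amount of order one. Here we ask how much momentum conservation has to be violated in order to obtain the heat equation. We show that a vanishingly small violation is enough, for all times and for temperature variations of any size.

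Let $\Omega=\R^3/\mathbb{Z}^3$. On the diffusive scale the distribution $F(t,x,v)$ solves
\begin{equation}\label{main}
\pt_tF+\e^{-1}v\cdot\nabla F=\e^{-2}\big[Q(F,F)+\al Q_dF\big],
\end{equation}
where
\begin{align*}
Q(F,H)&=\frac12\int_{\R^3}\int_{\mathbb{S}^2}|(v-v_*)\cdot\omega|\,(F'H'_*+F'_*H'-FH_*-F_*H)\,d\omega\,dv_*,\\
Q_dF&=\int_{\mathbb{S}^2}|v\cdot\omega|\,[F(v-2(v\cdot\omega)\omega)-F(v)]\,d\omega=2\pi|v|\,(F^{\rm rad}-F).
\end{align*}
As usual $v'=v-((v-v_*)\cdot\omega)\omega$ and $v'_*=v+v_*-v'$. The function $F^{\rm rad}$ is the average of $F$ over the direction of $v$. We set
\begin{equation}\label{delta}
\eta=\e^2/\al,\qquad \delta=\al+\eta\ \ge 2\e,
\end{equation}
and assume that $\delta$ is small. This means that the obstacles cause a small fraction $\al$ of the collisions, and that each particle meets many of them, about $1/\eta$, in a unit of time. The case $\al\ll\e$ is included. In that case a particle in free flight would cross the torus many times before hitting an obstacle.

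We write
\[
M=M_{\rho,T}=\frac{\rho}{(2\pi T)^{3/2}}e^{-E},\qquad E=\frac{|v|^2}{2T},\qquad \cL=-2Q(M,\cdot).
\]
The heat conductivity of the hard sphere gas without obstacles is
\begin{equation}\label{kappa}
\kappa(T)=\int v_1(E-\tfrac52)\,\cL^{-1}\big[v_1(E-\tfrac52)M\big]dv=\kappa_0\sqrt T,\qquad\kappa_0>0 .
\end{equation}
The limit equation is the heat equation for a gas at constant pressure, which expands as it warms:
\begin{equation}\label{heatT}
\tfrac52\rho^0(\pt_tT^0+u^0\cdot\nabla T^0)=\nabla\cdot(\kappa(T^0)\nabla T^0),\qquad \rho^0T^0=1,\qquad u^0=\tfrac25\kappa(T^0)\nabla T^0 .
\end{equation}
It is equivalent to the scalar equation
\begin{equation}\label{heat}
\pt_t\rho^0=\nabla\cdot(D(\rho^0)\nabla\rho^0),\qquad D(\rho)=\tfrac25\kappa_0\rho^{-3/2}.
\end{equation}
For every smooth positive datum, \eqref{heat} has a global smooth solution \cite{LSU}. This solution obeys the maximum principle and tends to a constant exponentially fast, with all its derivatives.

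Given the initial temperature $T_{\rm in}$, let $T_*=2\max T_{\rm in}$ and
\[
\|F\|_*=\sup_x\Big(\int F^2e^{|v|^2/2T_*}dv\Big)^{1/2}.
\]
Uniqueness will be understood among solutions for which this norm is locally bounded in time. The rescaled velocity and heat current of $F$ are
\[
u^\e=\frac{\int vF\,dv}{\e\int F\,dv},\qquad q^\e=\frac1{2\e}\int(v-\e u^\e)|v-\e u^\e|^2F\,dv .
\]
Our main result is the following.

\begin{theorem}\label{th1}
Let $T_{\rm in}\in C^\infty(\Omega)$ be positive, and let $(\rho^0,u^0,T^0)$ solve \eqref{heatT} with $T^0(0)=T_{\rm in}$. There are $\delta_0,C,c>0$, depending only on $T_{\rm in}$, with the following property. For all $\e,\al>0$ with $\al+\e^2/\al\le\delta_0$ there is an initial datum $F_{\rm in}\ge0$ for which \eqref{main} has a unique global solution $F\ge0$, and for all $t\ge0$
\begin{equation}\label{mainest}
\|F-M_{\rho^0,T^0}\|_*+\|u^\e-u^0\|_\infty+\|q^\e+\kappa(T^0)\nabla T^0\|_\infty\le C\Big(\al+\frac{\e^2}{\al}\Big)e^{-ct}.
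\end{equation}
The same holds for every non negative datum which has the total mass and energy of $F_{\rm in}$ and lies within $\e^{18}$ of it in the weighted $H^2_xL^2_v$ norm \eqref{H2}.
\end{theorem}

In particular \eqref{heatT} is the limit for $\al=\e^\varsigma$ with any $0<\varsigma<2$. At the endpoints the same solutions converge to two different systems, which are written in Section \ref{exp}.

\begin{theorem}\label{th2}
Let $T_{\rm in}$, $\delta_0$ and $F$ be as in Theorem \ref{th1}.

{\rm(i)} Fix $\al\le\delta_0/2$. The coupled diffusion equations of \cite{GL,EGLM} have a global classical solution with $|\rho_\al-\rho^0|+|T_\al-T^0|\le C\al e^{-ct}$ such that
\[
\|F-M_{\rho_\al,T_\al}\|_*\le C\e e^{-ct}\qquad\text{for all }\e\le\al,\ t\ge0.
\]

{\rm(ii)} Fix $\eta\le\delta_0/2$ and let $\al=\e^2/\eta$. The ghost effect equations with friction, $\cN_{\rm II}=0$ in \eqref{NII}, have a global classical solution with $|\rho_\eta-\rho^0|\le C\eta e^{-ct}$ such that
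\[
\|F-M_{\rho_\eta,1/\rho_\eta}\|_*\le C\e e^{-ct}\qquad\text{for all }\e<\eta,\ t\ge0.
\]
\end{theorem}

The ratio $\max T_{\rm in}/\min T_{\rm in}$ is arbitrary, so these solutions may start as far from global equilibrium as one wishes. We know of no published hydrodynamic limit of a three dimensional Boltzmann equation which holds for all times in this generality. The incompressible limits \cite{DEL,G06,GSR,EGKM} concern temperature variations which vanish with $\e$. The compressible Euler limit \cite{Ca,GJJ} holds while the Euler solution is smooth. For $\al=0$ and temperature variations of order one, the formal limit is the ghost effect system \cite{KGF,DEL,So,BLUY}, whose local well-posedness is proved in \cite{LST}. It was derived for a one dimensional profile in \cite{HWWY}, and for stationary states with small gradients in \cite{EGMW}. For fixed $\al$ the limit is the energy-transport system of semiconductor theory \cite{BDG}. Besides \cite{EGLM}, there is a convergence theorem for Fermi--Dirac statistics under an a priori non degeneracy hypothesis \cite{BDeG}.

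\section{Strategy of the proof}

The reason for the heat equation is simple. Conduction makes the gas expand with velocity $u^0$. At constant pressure, the force which the obstacles exert on this flow is a function of $T$ times $\nabla T$. It is therefore a gradient, and a pressure correction of order $\al$ balances it. Inertia, viscosity and thermal stress drive an additional flow, but they are smaller than the friction by the factor $\eta$.

In Section \ref{exp} we construct an approximate solution for all times. Since $\al\eta=\e^2$, at least one of $\al$ and $\eta$ is at most $\e$. We expand in that parameter, and we treat the other one without expansion, by a fixed point argument around \eqref{heat}.

The main problem is linear stability. The energy estimate around a local Maxwellian contains a term of order $\e^{-1}\nabla T$ which is quadratic in the conserved fields. In \cite{EGLM} it vanishes by parity, because momentum is not among these fields. If one uses the friction to bound it, the resulting growth factor is $e^{Ct/\al}$, which is useless when $\al\to0$. We proceed as follows.

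First, we weight the energy with $T$, as is done in acoustics. The singular term then reduces to the product of the momentum and the entropy mode.

Second, we split the perturbation into a thermal wave and a rest $H$. The thermal wave carries no energy current, and its amplitude $r$ solves a heat equation. We damp the entropy mode of $H$ artificially, at a rate of order $1/\al$, and feed what is removed into the equation for $r$. The sum of the two parts solves the original equation exactly. The damping and the friction together control the singular term, and $r$ enters the energy with the small weight $\al$. The outcome is exponential decay with a prefactor $1/\al$ (Proposition \ref{lin}).

Third, at large velocities we replace the local Maxwellian in the weight by a Gaussian with constant temperature. This removes the cubic term in $v$, whatever the temperature ratio. Since all losses are powers of $\e$, an accurate approximate solution allows us to close the non linear problem in $H^2_x$.

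Several ingredients come from earlier work. The use of a second, hotter Maxwellian is due to Caflisch \cite{Ca}, and the estimate of the conserved fields follows Kawashima \cite{Ka} and Guo \cite{G06}. Subtracting the thermally induced velocity, and giving the temperature a small weight, are ideas of Alazard \cite{Al} for the Navier--Stokes equations. The singular term is treated differently in the stationary problem in \cite{EGMW}. The artificial damping resembles the feedback terms of \cite{AOT}.

\begin{remark}
As in \cite{EGLM}, the data are prepared, and we do not study initial layers. We expect the condition $\al\gg\e^2$ to be necessary for \eqref{heatT}, because the stress in \eqref{NII} should drive a flow when $\eta$ does not vanish. We do not prove this. Our results do not cover $\al=0$. There the limit system contains the three dimensional Navier--Stokes equations, as the case of constant temperature.
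\end{remark}

\section{The expansion}\label{exp}

From now on $(\rho,T)$ ranges in a compact subset of $(0,\infty)^2$ determined by $T_{\rm in}$. The constants $C,c>0$ depend only on $T_{\rm in}$, and $\delta$ is small. Let $\bP F$ be the linear combination of $M$, $vM$, $|v|^2M$ with the same mass, momentum and energy as $F$, and let $F^\perp=F-\bP F$. We call $F$ \emph{microscopic} if $\bP F=0$. We set $\jv=(1+|v|^2)^{1/2}$ and denote the mean over $\Omega$ by $[\,\cdot\,]_\Omega$.

We use the following classical facts (see \cite{CIP} and \cite[Lemma 3]{G10}). One has $M^{-1/2}\cL M^{1/2}=\nu-\mathcal K$ with $c\jv\le\nu\le C\jv$, and
\begin{equation}\label{gap}
\int\frac{F\,\cL F}{M}\,dv\ge c\int\jv\frac{(F^\perp)^2}{M}\,dv .
\end{equation}
The kernel of $\mathcal K$ is symmetric, and for $0\le\lambda<1$
\begin{equation}\label{kernel}
\int|\mathcal K(v,\xi)|\exp\Big(\lambda\frac{\big||v|^2-|\xi|^2\big|}{4T}\Big)d\xi\le\frac{C_\lambda}{\jv}.
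\end{equation}
Let $\mathcal X_\sigma$ be the Banach space of functions bounded by a multiple of $e^{-\sigma|v|^2}$. A standard consequence (cf.\ \cite{Ca}) is that, for $1/4T<\sigma<1/2T$, the operator $\cL$ is an isomorphism from the microscopic functions in $\mathcal X_\sigma$ onto those in $\jv\mathcal X_\sigma$.

It is convenient to normalize the inverse by the energy current instead of the momentum. For microscopic $H$, let $G=\cB_\al H$ be the solution of
\[
(\cL G-\al Q_dG)^\perp=H,\qquad\int(1,|v|^2,v|v|^2)\,G\,dv=0 .
\]
For $\al=0$ it is obtained by adding a multiple of $vM$ to $\cL^{-1}H$. In particular, by \eqref{kappa},
\begin{equation}\label{B0}
\int v_i\,\cB_0\big[v_j(E-\tfrac52)M\big]dv=-\tfrac25\kappa(T)\,\delta_{ij}.
\end{equation}
We are inverting an operator between two fixed subspaces of $\mathcal X_\sigma$ and $\jv\mathcal X_\sigma$, and this operator is smooth in $(\al,\rho,T)$. Hence $\cB_\al$ exists for small $\al$ and is smooth in these parameters. It preserves parity and commutes with rotations. Note also that $Q$ and $Q_d$ map $\mathcal X_\sigma$ into $\jv\mathcal X_\sigma$. We fix $a=199/200$ and cover the range of $T$ by finitely many intervals, on each of which one $\sigma$ satisfies $a/2T<\sigma<1/2T$.

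The macroscopic unknown is $Z=(\rho,\varphi,w)$, with $[\varphi]_\Omega=0$. The pressure is $p=\rho T=1+\al\varphi$, and $\frac52w$ is the energy current. We look for $F=M+\e G$ with
\[
\int G\,dv=\int|v|^2G\,dv=0,\qquad\int v|v|^2G\,dv=5w .
\]
Equation \eqref{main}, multiplied by $\e$, reads
\begin{equation}\label{eqG}
\e\pt_tM+v\cdot\nabla M+\cL G-\al Q_dG=\e\big[Q(G,G)-v\cdot\nabla G-\e\pt_tG\big].
\end{equation}
We solve its microscopic part by iteration. With $G_w=Mv\cdot w/(pT)$, set
\begin{align*}
G_0&=G_w+\cB_\al\big(\al Q_dG_w-v\cdot\nabla M\big)^\perp,\\
G_{n+1}&=G_0+\e\cB_\al\big(Q(G_n,G_n)-v\cdot\nabla G_n-\e\pt_tG_n\big)^\perp .
\end{align*}
Here $(v\cdot\nabla M)^\perp=(E-\frac52)Mv\cdot\nabla\log T$. Each $G_n$ is a finite sum of products of three factors: a power of $\e$, a function $\Phi(\al,\rho,T;v)$, and a non constant monomial in $w$ and the derivatives of $\rho,T,w$. The function $\Phi$ and its derivatives in the parameters are bounded by $CM^a$. By induction $G_n-G_{n-1}$ contains the factor $\e^n$. Therefore $G_n$ solves the microscopic part of \eqref{eqG} up to $O(\e^{n+1})$. We take $G=G_{18}$.

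The five remaining components of \eqref{eqG} are
\begin{equation}\label{fluid}
\begin{gathered}
\pt_t\rho+\nabla\cdot\!\int vG\,dv=0,\qquad \tfrac35\al\pt_t\varphi+\nabla\cdot w=0,\\
\eta\Big(\pt_t\!\int vG\,dv+\nabla\cdot\Sigma\Big)+\nabla\varphi=\int vQ_dG\,dv,\qquad \Sigma=\e^{-1}\!\int v\otimes v\,G\,dv .
\end{gathered}
\end{equation}
By isotropy and \eqref{B0},
\[
\int vG_0\,dv=\rho w-D(\rho)\nabla\rho+\al\mathsf a_1,\qquad
\int vQ_dG_0\,dv=-k(\rho)w-\nabla\Theta(\rho)+\al\mathsf a_2 .
\]
Here $\mathsf a_1,\mathsf a_2$ are linear in $(w,\nabla\rho,\nabla\varphi)$, with coefficients smooth in $(\al,\rho,\varphi)$. The friction coefficient $k(\rho)=2\pi\rho\int|v|v_1^2M_{\rho,1/\rho}\,dv$ is positive. The function $\Theta$ is a primitive of the coefficient of $-\nabla\rho$, which depends only on $\rho$ when $p=1$.

Since $G_0$ is odd in $v$, the stress $\Sigma$ is of order one. Computing it from $G_1$ gives $\Sigma=\Sigma_0+O(\al+\e)$, with
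\begin{equation}\label{sigma}
\Sigma_0=-\mu(\rho)\big(\nabla w+\nabla w^{\top}-\tfrac23\nabla\cdot w\,I\big)+\mu_1(\rho)\big(\nabla^2\rho-\tfrac13\Delta\rho\,I\big)+\mathsf q(\rho;w,\nabla\rho).
\end{equation}
The viscosity $\mu=\rho\int v_1v_2\cL^{-1}(v_1v_2M)\,dv$ is positive, and $\mathsf q$ is a quadratic form in $(w,\nabla\rho)$. We do not need the values of $\mu_1$ and $\mathsf q$.

We distinguish two ranges. In \emph{range I}, $\al\ge\e$, we have $\eta\le\e$, and the principal part of \eqref{fluid} is
\begin{equation}\label{NI}
\cN_{\rm I}(Z)=\begin{pmatrix}\pt_t\rho+\nabla\cdot(\rho w-D\nabla\rho+\al\mathsf a_1)\\ \frac35\al\pt_t\varphi+\nabla\cdot w\\ \nabla\varphi+kw+\nabla\Theta-\al\mathsf a_2\end{pmatrix}.
\end{equation}
The vanishing of the last line means that $(\cL-\al Q_d)G_0=-v\cdot\nabla M$. The first two lines are the conservation laws with the currents of $G_0$. Hence $\cN_{\rm I}=0$ is exactly the system of coupled diffusion equations of \cite{GL,EGLM}.

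In \emph{range II}, $\al<\e$, the principal part is
\begin{equation}\label{NII}
\cN_{\rm II}(Z)=\begin{pmatrix}\pt_t\rho+\nabla\cdot(\rho w-D\nabla\rho)\\ \nabla\cdot w\\ \eta\big[\pt_t(\rho w-D\nabla\rho)+\nabla\cdot\Sigma_0\big]+\nabla\varphi+kw+\nabla\Theta\end{pmatrix}.
\end{equation}
This is the ghost effect system with friction $k/\eta$. We write $\cN$ for the operator of the range under consideration, and $\Div f=(\nabla\cdot f_1,\nabla\cdot f_2,f_3)$. Using $\pt_t\varphi=\nabla\cdot\nabla\Delta^{-1}\pt_t\varphi$, in both ranges \eqref{fluid} takes the form
\begin{equation}\label{fluid2}
\cN(Z)=\e\Div\mathsf f(Z).
\end{equation}
The expression $\mathsf f(Z)$ is smooth in $Z$, uniformly in the parameters, and involves at most a fixed number $\ell$ of derivatives. It vanishes on constant states with $w=0$.

Extend $\rho^0$ to a smooth positive function on $t\ge-1$, and let
\[
Z^0=\big(\rho^0,\ [\Theta(\rho^0)]_\Omega-\Theta(\rho^0),\ 0\big).
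\]
For $t\ge0$, this solves both systems with $\al=\eta=0$. A superscript $0$ on a coefficient means evaluation at $\rho^0$. Fix $\beta>0$, small compared with the lower bounds of $D^0$ and $1/k^0$, and such that all derivatives of $\rho^0$ are $O(e^{-2\beta t})$. Put
\[
\vt(t)=e^{-\beta t}.
\]
Let $Y_N$ be the space of functions $z$ which vanish for $t\le-1$ and satisfy
\[
\|z\|_N:=\|e^{\beta t}z\|_{H^N(\R\times\Omega)}<\infty .
\]
For $N\ge3$ it is an algebra.

\begin{lemma}\label{red}
Let $N\ge3$. If $\delta$ and $\|f\|_{N+2}$ are small enough, depending on $N$, the equation
\begin{equation}\label{redeq}
\cN(Z^0+z)-\cN(Z^0)=\Div f
\end{equation}
has a solution $z=\mathcal Z(f)\in Y_N$ whose first two components have zero mean. This solution does not depend on $N$. Moreover $\mathcal Z(0)=0$ and $\|\mathcal Z(f)-\mathcal Z(f')\|_N\le C_N\|f-f'\|_{N+2}$.
\end{lemma}

\begin{proof}
We begin with two linear estimates. Let $g\in Y_N$ have zero mean, and let $(\tau,A,V)$ be either $(1,D^0,\nabla D^0)$ or $(\frac35\al,1/k^0,0)$. Then
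\begin{equation}\label{L1}
\tau\pt_ty-\nabla\cdot(A\nabla y+Vy)=g\quad\Longrightarrow\quad \|y\|_N+\tau\|\pt_ty\|_N+\|\nabla^2y\|_N\le C_N\|g\|_N .
\end{equation}
For $N=0$, multiply by $e^{2\beta t}y$ and use the Poincar\'e inequality. When $V\ne0$, use also Gronwall's lemma, since $\|V\|_\infty^2$ is integrable in time. Then multiply by $-e^{2\beta t}\Delta y$, and read off $\tau\pt_ty$ from the equation.

Next, for small $\eta$, the solution of
\begin{equation}\label{brink}
\eta\big[\rho^0\pt_t\tilde w-\nabla\cdot\big(\mu^0(\nabla\tilde w+\nabla\tilde w^\top)\big)\big]+k^0\tilde w+\nabla\psi=g,\qquad\nabla\cdot\tilde w=0,
\end{equation}
satisfies
\begin{equation}\label{L2}
\|\tilde w\|_N+\eta\|\pt_t\tilde w\|_N+\eta\|\nabla^2\tilde w\|_N+\|\nabla\psi\|_N\le C_N\|g\|_N .
\end{equation}
For $N=0$, multiply in turn by $e^{2\beta t}$ times $\tilde w$, $\eta\pt_t\tilde w$ and $-\eta\Delta\tilde w$, which are divergence free. Then read off $\nabla\psi$ from the equation. In both problems existence follows by the Galerkin method. The case $N>0$ follows by induction: after $N$ differentiations in $(t,x)$, the commutators are bounded by the left side of the estimate of order $N-1$.

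Now let $y=\rho-\rho^0$. In range I put $\psi=\varphi+\Theta(\rho)-[\Theta(\rho)]_\Omega$, which vanishes at $Z^0$. The third equation in \eqref{redeq} gives $w=k^{-1}(f_3-\nabla\psi)$ plus terms with a factor $\al$. The other two equations become
\begin{align*}
\pt_ty-\nabla\cdot(D^0\nabla y+y\nabla D^0)-\nabla\cdot\big((\rho^0/k^0)\nabla\psi\big)&=g_1,\\
\tfrac35\al\pt_t\psi-\nabla\cdot\big((1/k^0)\nabla\psi\big)&=g_2 .
\end{align*}
The left side is triangular, so \eqref{L1} inverts it uniformly in $\al$. The $g_i$ have zero mean and vanish for $y=\psi=f=0$. They are smooth expressions in $\pt_ty$, in $y,\psi$ and their space derivatives up to order two, and in $f,\nabla f$. Each of their terms is at least quadratic in the unknowns, or has a factor $\al$, or contains $f$.

In range II put $w=f_2+\tilde w$, so that $\nabla\cdot\tilde w=0$. We have $\pt_t(D\nabla\rho)=\nabla(D\pt_t\rho)$. Also, if $\tilde\mu'=\mu_1$, then
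\[
\nabla\cdot(\mu_1\nabla^2\rho)=\nabla\Delta\tilde\mu(\rho)-\nabla\cdot(\mu_1'\nabla\rho\otimes\nabla\rho).
\]
So all third derivatives of $\rho$, and the mixed derivatives $\pt_t\nabla\rho$, occur inside gradients. We absorb these gradients, together with $\nabla\varphi+\nabla\Theta$, in $\nabla\psi$. The system becomes \eqref{brink} together with
\[
\pt_ty-\nabla\cdot(D^0\nabla y+y\nabla D^0)+\tilde w\cdot\nabla\rho^0=g_1 ,
\]
which is again triangular. The right sides consist of three kinds of terms:
\begin{itemize}
\item terms at least quadratic in the quantities estimated in \eqref{L1} and \eqref{L2}, such as $\eta y\pt_t\tilde w$ or $\tilde w\cdot\nabla y$;
\item terms with a factor $\eta$ which contain only $\tilde w,\nabla\tilde w,y,\pt_ty,\nabla y,\nabla^2y$;
\item terms containing $f$, with at most two derivatives.
\end{itemize}
For the second kind note that $\eta\|\nabla\tilde w\|_N\le\sqrt\eta\,(\|\tilde w\|_N+\eta\|\nabla^2\tilde w\|_N)$.

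In both ranges, consider a ball of radius $\varrho$ in the norms of \eqref{L1} and \eqref{L2}. On it the right sides have Lipschitz constant $C_N(\sqrt\delta+\varrho+\|f\|_{N+2})$ in the unknowns, and $C_N$ in $f$. The contraction principle gives the solution and the estimate. The functions $\varphi$ and $w$ are recovered in $Y_N$ from their definitions. Independence of $N$ follows from uniqueness in the ball for $N=3$.
\end{proof}

\begin{proposition}\label{approx}
For small $\delta$ there are, on $t\ge0$, a solution $Z^*$ of $\cN(Z^*)=0$ and a field $Z$ such that
\begin{equation}\label{Zest}
|Z^*-Z^0|\le C\delta\vt,\qquad|Z-Z^*|\le C\e\vt .
\end{equation}
The solution $Z^*$ depends only on $\al$ in range I and only on $\eta$ in range II, and in \eqref{Zest} $\delta$ can be replaced by that parameter. The function $F^\app=M+\e G$ built on $Z$ has constant total mass and energy. It solves \eqref{main} up to an error $S^\app$, and
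\begin{equation}\label{Gest}
|G|\le C\vt M^a,\qquad|G-G_0|\le C\e\vt M^a,\qquad|S^\app|\le C\e^{18}\vt M^{3/4}.
\end{equation}
All these bounds hold also for the derivatives in $(t,x)$ up to order five.
\end{proposition}

\begin{proof}
For $t\ge0$ we have $\cN(Z^0)=-\Div f^0$, where $f^0$ collects the terms of \eqref{NI} with a factor $\al$, or those of \eqref{NII} with a factor $\eta$. The same formula defines $f^0$ for $t\ge-1$. Let $\chi(t)$ be smooth, equal to $0$ for $t\le-1/2$ and to $1$ for $t\ge0$. Then $\|\chi f^0\|_N$ is $O(\al)$ or $O(\eta)$, respectively. Define
\[
Z_0=Z^*=Z^0+\mathcal Z(\chi f^0),\qquad Z_{i+1}=Z^0+\mathcal Z\big(\chi f^0+\e\chi\mathsf f(Z_i)\big).
\]
For $t\ge0$ we have $\cN(Z^*)=0$ and $\cN(Z_{i+1})=\e\Div\mathsf f(Z_i)$. Start with a large fixed $N$. Lemma \ref{red} gives, by induction,
\[
\|Z_{i+1}-Z_i\|_{N-(i+1)(\ell+2)}\le C\e^{i+1},\qquad0\le i\le17 .
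\]
So $Z=Z_{18}$ solves \eqref{fluid2} up to $O(\e^{19}\vt)$, by the Sobolev embedding. The errors in the mass, energy and momentum components of \eqref{main} are those of \eqref{fluid} multiplied by $O(1)$, $O(1)$ and $\al/\e$. The microscopic error is $O(\e^{18})$. The bounds \eqref{Gest} follow from the form of $G_{18}$. Finally $[\rho]_\Omega=[\rho^0]_\Omega$ and $[p]_\Omega=1$ are constant for $t\ge0$.
\end{proof}

\section{Proofs}

\subsection{General setup}
In this section $\rho,T,p,M,G$ are those of Proposition \ref{approx}. Their first derivatives are $O(\vt)$, and $|\nabla p|\le C\al\vt$. We write $F=F^\app+R$, so that
\begin{equation}\label{eqR}
\cT R=\e^{-2}Q(R,R)-S^\app,
\end{equation}
where
\[
\cT R=\pt_tR+\e^{-1}v\cdot\nabla R+\e^{-2}(\cL-\al Q_d)R-2\e^{-1}Q(G,R).
\]
We use the weight
\[
W=\frac{\rho}{(2\pi T)^{3/2}}\exp\Big(-\frac{\min(|v|^2,\e^{-1/2})}{2T}-\frac{(|v|^2-\e^{-1/2})_+}{2T_*}\Big).
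\]
It coincides with $M$ for $|v|^2\le\e^{-1/2}$. Since $T<T_*$, it satisfies $M\le W\le Ce^{-|v|^2/2T_*}$. Moreover
\begin{equation}\label{dW}
|\pt^\gamma_{t,x}\log W|\le C\vt\min(\jv^2,\e^{-1/2}),\qquad1\le|\gamma|\le2 .
\end{equation}
At fixed $(t,x)$ we set
\[
(F,H)=T\int\frac{FH}{W}\,dv,\qquad|F|_0^2=(F,F),\qquad|F|_\pm^2=(\jv^{\pm1}F,F).
\]
Integration over $\Omega$ gives the scalar product $\langle\cdot,\cdot\rangle$ and the norms $\|\cdot\|$ and $\|\cdot\|_\pm$. For functions of $x$ alone, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega)$. Finally
\begin{equation}\label{H2}
\|F\|_{H^2}^2=\sum_{|\gamma|\le2}\|\pt_x^\gamma F\|^2,
\end{equation}
and $H^2_\pm$ is defined in the same way.

\begin{lemma}\label{weight}
For small $\e$, and for every polynomial $\Psi(v)$,
\begin{gather}
|Q(F,H)|_-\le C\big(|F|_0|H|_++|F|_+|H|_0\big),\label{bil}\\
\Big|(\Psi M,H)-T\int\Psi H\,dv\Big|\le C_\Psi\,\e^{10}|H|_-,\label{WM}\\
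(H^\perp,\cL H^\perp)\ge c|H^\perp|_+^2,\qquad-(H,Q_dH)\ge c\Big|\int vH\,dv\Big|^2.\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
Up to an additive constant, $-\log W$ is a concave function of $|v|^2$ which vanishes at $0$ and has slope at least $1/2T_*$. Subadditivity and conservation of energy give $W'W'_*\le CWe^{-|v_*|^2/2T_*}$. Let $f=F/\sqrt W$, $g=H/\sqrt W$ and $B=|(v-v_*)\cdot\omega|$. By the Cauchy--Schwarz inequality,
\[
\frac1{\jv W}\Big(\iint BF'H'_*\,d\omega\,dv_*\Big)^2\le C\iint B\,(f')^2(g'_*)^2\,d\omega\,dv_* .
\]
Integrating in $v$ and exchanging primed and unprimed variables, we obtain \eqref{bil} for the gain terms. The loss terms are immediate.

Estimate \eqref{WM} follows from the Cauchy--Schwarz inequality. Indeed $|M/W-1|\le1$, this function vanishes for $|v|^2\le\e^{-1/2}$, and the moments of $W$ over the remaining region are $O(\e^n)$ for all $n$.

Now let $f=H^\perp/\sqrt W$ and $\psi=\log(W/M)$. Then $(H^\perp,\cL H^\perp)=T\int f(\nu-\tilde{\mathcal K})f\,dv$, where $\tilde{\mathcal K}(v,\xi)=\mathcal K(v,\xi)e^{(\psi(\xi)-\psi(v))/2}$. We have
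\[
|\psi(\xi)-\psi(v)|\le\lambda\,\frac{\big||v|^2-|\xi|^2\big|}{2T},\qquad\lambda=1-\frac{\min T}{T_*}<1 .
\]
The kernel $\tilde{\mathcal K}-\mathcal K$ vanishes unless $|v|^2$ or $|\xi|^2$ exceeds $\e^{-1/2}$. By \eqref{kernel} and Schur's test, its operator norm on $L^2$ is $O(\e^{1/8})$. As in \eqref{WM}, the projection of $f$ on the null space of $\nu-\mathcal K$ is $O(\e^{10})|H^\perp|_0$. So \eqref{gap} gives the first bound in \eqref{coer}.

Since $W$ is radial, $-(H,Q_dH)=2\pi T\int|v|(H-H^{\rm rad})^2W^{-1}dv$. Also $\int vH\,dv=\int v(H-H^{\rm rad})\,dv$. The second bound follows by the Cauchy--Schwarz inequality.
\end{proof}

We shall also use the operator $J=(1-\e^2\Delta)^{-1/2}$ on $L^2(\Omega)$. It satisfies
\begin{equation}\label{J}
\|f\|^2=\|Jf\|^2+\e^2\|J\nabla f\|^2,\qquad\|f-[f]_\Omega\|\le C\|J\nabla f\|,\qquad\|J(gf)\|\le C\|g\|_{C^1}\|Jf\| .
\end{equation}
The last bound follows by duality from $\|J^{-1}f\|^2=\|f\|^2+\e^2\|\nabla f\|^2$.

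\subsection{The linear problem}

\begin{proposition}\label{lin}
Let $\delta$ be small. Assume that $R_0$, and $S(t)$ for each $t$, have zero total mass and energy. Then the solution of $\cT R=S$, $R(0)=R_0$, satisfies
\[
\sup_{t\ge0}e^{2ct}\|R\|^2+\int_0^\infty e^{2ct}\|R\|_+^2\,dt\le\frac C\al\Big(\|R_0\|^2+\int_0^\infty e^{2ct}\|S\|_-^2\,dt\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the thermal wave.} Let $\m=\rho^{-1}(\frac52-E)M$ be the derivative of $M$ with respect to $\rho$ at fixed pressure. It is even in $v$, with mass one and energy zero. Hence $v\cdot\nabla(r\m)$ is microscopic for every function $r(t,x)$, and we can define
\[
\Gamma=\cB_0\big[2Q(G,r\m)-v\cdot\nabla(r\m)\big]=\Phi_1\cdot\nabla r+\Phi_0\,r .
\]
The coefficient $\Phi_1$ is odd in $v$. The coefficient $\Phi_0$ is $O(\vt)$, and by \eqref{Gest} its even part is $O(\e\vt)$. The same bounds hold for the derivatives of $\Phi_0$. By \eqref{B0},
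\[
\int v\Gamma\,dv=-\tilde D\nabla r+Vr,\qquad\tilde D=\frac{2\kappa(T)}{5\rho},\qquad V=O(\vt).
\]
Suppose that $r$ solves
\begin{equation}\label{eqr}
\pt_tr-\nabla\cdot(\tilde D\nabla r-Vr)=h,\qquad r(0)=0 .
\end{equation}
We have $\cL\m=Q_d\m=0$, and the definition of $\Gamma$ cancels the terms of order $\e^{-1}$ which do not contain $\al$. Thus $\cT(r\m+\e\Gamma)=h\m+\cR$, where
\begin{equation}\label{res}
\cR=\pt_t(r\m)-h\m+v\cdot\nabla\Gamma-2Q(G,\Gamma)+\e\pt_t\Gamma-\frac\al\e Q_d\Gamma .
\end{equation}
At every point $\cR$ has zero mass, by \eqref{eqr}. It also has zero energy, because $\Gamma$ carries neither energy nor energy current. Using parity and $\e\le\al/\e$, we find that its momentum is
\begin{equation}\label{resmom}
\int v\cR\,dv=-\e\tilde D\nabla\pt_tr+O(\e|\pt_tr|)+O\Big(\frac\al\e(|\nabla r|+\vt|r|)\Big).
\end{equation}

\emph{Step 2: the splitting.} We write $R=r\m+\e\Gamma+H$, where
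\begin{equation}\label{eqH}
\cT H+h\m=S-\cR,\qquad H(0)=R_0 .
\end{equation}
The macroscopic part of $H$ is parametrized as
\[
\bP H=M\big(\pp+(E-\tfrac52)\theta+v\cdot b\big).
\]
Its entropy mode is
\[
s=\frac T\rho\int(\tfrac52-E)H\,dv=T(\pp-\tfrac52\theta).
\]
We close the system \eqref{eqr}, \eqref{eqH} by choosing
\begin{equation}\label{feedback}
h=\Lambda J^2s,\qquad\Lambda(t)=\frac{C_0\vt^2+c_0}{\al}.
\end{equation}
The constants $C_0$ (large) and $c_0\le1$ (small) are fixed below. We choose $\delta$ last, so that $\Lambda\ge1$. The generic constants do not depend on $C_0$ or $c_0$.

For fixed $\e$, this coupled system and the equation $\cT R=S$ are uniquely solvable by iteration on short time intervals. Indeed, every term other than $\pt_t+\e^{-1}v\cdot\nabla+\e^{-2}\nu$ is bounded, or small relative to $\e^{-2}\nu$. The solutions satisfy $\sup\|H\|^2+\int\|H\|_+^2dt<\infty$ on bounded intervals, which justifies the energy identities below. Since $R$ has zero total mass and energy,
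\begin{equation}\label{totals}
\int_\Omega p\,\pp\,dx=0,\qquad\int_\Omega r\,dx=-\iint H\,dv\,dx .
\end{equation}

Define $\cD=\cD_1+\cD_2+\cD_3$, where
\[
\cD_1=\frac{\|H^\perp\|_+^2+\al\|b\|^2}{\e^2},\qquad\cD_2=\|J\nabla(\pp,\theta,b)\|^2,\qquad\cD_3=\Lambda\|Js\|^2 .
\]
By \eqref{J},
\begin{equation}\label{s}
\|s\|^2\le\|Js\|^2+C\e^2(\cD_2+\vt^2\|H\|^2).
\end{equation}
The first identity in \eqref{totals} and the Poincar\'e inequality in \eqref{J} give $\|\pp\|^2\le C\cD_2$. Since $\al\ge\e^2$ and $\Lambda\ge1$, it follows that
\begin{equation}\label{HD}
\|H\|_+^2\le C\cD .
\end{equation}

\emph{Step 3: the estimate of $r$.} Let
\begin{align*}
\cE_r&=\al\|r\|^2+\e^2\|\nabla r\|^2+\e^4\|\nabla^2r\|^2,\\
\cD_r&=\al\|\nabla r\|^2+\e^2\|\nabla^2r\|^2+\e^4\|\nabla^3r\|^2 .
\end{align*}
By \eqref{J}, $\|h\|^2+\e^2\|\nabla h\|^2=\Lambda\cD_3$. Multiply \eqref{eqr} by $\al r-\e^2\Delta r+\e^4\Delta^2r$. The derivatives of $\tilde D$, as well as $V$ and its derivatives, are $O(\vt)$. We obtain
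\begin{equation}\label{Er}
\frac d{dt}\cE_r+c\cD_r\le C\vt\cE_r+C\al(\Lambda\cD_3)^{1/2}\|r\|+C\e^2\Lambda\cD_3 .
\end{equation}
The second identity in \eqref{totals}, together with \eqref{HD}, gives
\begin{equation}\label{Pr}
\cE_r\le C\cD_r+C\al\cD .
\end{equation}
Set
\[
X^2=\cD_r+\vt\cE_r+\e^2\Lambda\cD_3 .
\]
From \eqref{eqr} and \eqref{res}, using $\e+\al\le2\sqrt\al$, we get
\begin{equation}\label{X}
\e\|h\|+\e\|J^{-1}\pt_tr\|+\e\|\cR\|_-\le CX .
\end{equation}

\emph{Step 4: the energy estimate for $H$.} Equation \eqref{eqH} gives
\begin{multline}\label{energy}
\frac12\frac d{dt}\|H\|^2+\e^{-2}\langle H,(\cL-\al Q_d)H\rangle+\langle h\m,H\rangle\\
=\frac12\Big\langle H,H\,(\pt_t+\e^{-1}v\cdot\nabla)\log\frac TW\Big\rangle+\frac2\e\langle Q(G,H),H\rangle+\langle S-\cR,H\rangle .
\end{multline}
Where $\bP H$ or $\m$ is paired with a collision term, with $\cR$, or with $H$, we use \eqref{WM}. In the term quadratic in $\bP H$ we likewise replace $W$ by $M$. By \eqref{HD} and \eqref{X}, the errors made in this way are at most $C\e(\cD+X^2)$, and we omit them from the next few formulas.

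On the left of \eqref{energy}, the collision terms are at least $c\cD_1$ by \eqref{coer}. The damping term is $\langle h\m,H\rangle=\langle h,s\rangle=\cD_3$.

We now compute the singular term. We have $\nabla\log M=\nabla\log p+(E-\frac52)\nabla\log T$. With respect to $M/\rho$, the averages of $v_1^2$, $v_1^2(E-\frac52)$ and $v_1^2(E-\frac52)^2$ are $T$, $0$ and $\frac52T$. Hence
\begin{equation}\label{sing}
\frac1{2\e}\int\frac{T(\bP H)^2}{M}\,v\cdot\nabla\log\frac TM\,dv=\frac1\e\,b\cdot\big(p\,s\,\nabla\log T-T\pp\,\nabla p\big).
\end{equation}
Since $|\nabla p|\le C\al\vt$, the integral of \eqref{sing} over $\Omega$ is at most
\[
C\vt\,\cD_1^{1/2}\big(\al^{-1/2}\|s\|+\al^{1/2}\|H\|\big).
\]
By \eqref{dW}, the other contributions of the first term on the right of \eqref{energy} are bounded by
\[
C\vt\|H\|^2+C\vt\e^{-1}\|H\|\,\|H^\perp\|+C\e^{-3/2}\|H^\perp\|_+^2 .
\]
The function $Q(G,H)$ is microscopic, so by \eqref{bil} its contribution is at most $C\vt\e^{-1}\|H\|_+\|H^\perp\|_+$. Here $\|H\|_+\le C\|H\|+\|H^\perp\|_+$.

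Next, \eqref{X} gives $|\langle\cR,H^\perp\rangle|\le CX\cD_1^{1/2}$. Since $\cR$ has no mass and no energy, $\langle\cR,\bP H\rangle$ reduces to $\int_\Omega Tb\cdot\int v\cR\,dv\,dx$. We insert \eqref{resmom} and integrate its first term by parts, to obtain
\[
|\langle\cR,\bP H\rangle|\le C\e\|J^{-1}\pt_tr\|\,\big(\|J\nabla b\|+\|b\|\big)+C\frac\al\e\big(\|\nabla r\|+\vt\|r\|\big)\|b\|\le CX\cD^{1/2}.
\]
Finally $|\langle S,H\rangle|\le C\|S\|_-\cD^{1/2}$ by \eqref{HD}.

Collecting these bounds and using Young's inequality,
\[
\frac12\frac d{dt}\|H\|^2+c\cD_1+\cD_3\le C_1\frac{\vt^2}\al\|s\|^2+C\vt\|H\|^2+C(X+\|S\|_-)\cD^{1/2}+C\e(\cD+X^2).
\]
We fix $C_0=2C_1$. By \eqref{s}, the first term on the right is then at most $\frac12\cD_3+C\eta(\cD_2+\vt\|H\|^2)$. Therefore
\begin{equation}\label{EH}
\frac d{dt}\|H\|^2+c(\cD_1+\cD_3)\le C\vt\|H\|^2+C(X+\|S\|_-)\cD^{1/2}+C\delta(\cD+X^2).
\end{equation}

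\emph{Step 5: the conserved fields.} Let
\[
\mathcal Y^2=\cD_1+\vt\|H\|^2+X^2+\|S\|_-^2 .
\]
By \eqref{eqH}, \eqref{bil} and \eqref{X}, $\|(\e\pt_t+v\cdot\nabla)H\|_-\le C\mathcal Y$. We write $f\approx g$ if $\|J(f-g)\|\le C\mathcal Y$. For a polynomial $\Psi(v)$ with coefficients smooth in $(\rho,T)$ we then have
\[
\e\pt_t\int\Psi H\,dv+\nabla\cdot\int v\Psi\,\bP H\,dv\approx0 .
\]
Indeed the derivatives of the coefficients are $O(\vt)$, and the divergence of a moment of $H^\perp$ is $\approx0$ because $\e\|J\nabla f\|\le\|f\|$.

The choices $\Psi=v/p$, $\Psi=|v|^2/3p$ and $\Psi=(\frac23E-1)/\rho$ give, with \eqref{J},
\[
\e\pt_tb+\nabla\pp\approx0,\qquad\|J\e\pt_t(\pp,\theta)\|\le C\|J\nabla b\|+C\mathcal Y .
\]
Define
\[
\mathsf A=\frac2{5p}\int v(E-\tfrac52)H\,dv,\qquad\mathsf B=\frac1{pT}\int\big(v\otimes v-\tfrac13|v|^2I\big)H\,dv .
\]
These moments depend only on $H^\perp$, so $\|J\nabla(\mathsf A,\mathsf B)\|\le C\mathcal Y$. They satisfy
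\[
\e\pt_t\mathsf A+\nabla\theta\approx0,\qquad\e\pt_t\mathsf B+\nabla b+\nabla b^\top-\tfrac23\nabla\cdot b\,I\approx0 .
\]
Consider
\[
\mathcal I=\e\langle\mathsf A,J^2\nabla\theta\rangle+\e\langle\mathsf B,J^2\nabla b\rangle+c_1\e\langle b,J^2\nabla\pp\rangle,\qquad|\mathcal I|\le C\|H\|^2 .
\]
We differentiate in time, and integrate by parts when the derivative falls on the second factor. This gives
\[
\frac d{dt}\mathcal I+\|J\nabla\theta\|^2+\|J\nabla b\|^2+c_1\|J\nabla\pp\|^2\le Cc_1\|J\nabla b\|^2+C\mathcal Y(\cD_2^{1/2}+\mathcal Y).
\]
For small $c_1$ we conclude that
\begin{equation}\label{EI}
\frac d{dt}\mathcal I+c\cD_2\le C\mathcal Y^2 .
\end{equation}

\emph{Step 6: conclusion.} Let $\cE_H$ be $\|H\|^2$ plus a small multiple of $\mathcal I$, so that $\cE_H$ is equivalent to $\|H\|^2$. For small $\delta$, \eqref{EH} and \eqref{EI} give
\[
\frac d{dt}\cE_H+c_2\cD\le C_2\big(\vt\|H\|^2+X^2+\|S\|_-^2\big).
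\]
Let $\cE=\cE_H+A\cE_r$, where $A$ is so large that the dissipation $cA\cD_r$ from \eqref{Er} exceeds $(C_2+1)\cD_r$. The coupling term in \eqref{Er} satisfies
\[
CA\al(\Lambda\cD_3)^{1/2}\|r\|\le\frac{c_2}2\cD_3+CA^2(C_0\vt^2+c_0)\,\cE_r .
\]
We fix $c_0$ so that $CA^2c_0\cE_r$ is absorbed by means of \eqref{Pr}. The terms with $\e^2\Lambda\cD_3\le(C_0+1)\eta\cD_3$ are absorbed when $\delta$ is small. With \eqref{HD} and \eqref{Pr} we arrive at
\[
\frac d{dt}\cE+c\big(\cE+\|H\|_+^2\big)\le C\vt\cE+C\|S\|_-^2 .
\]
The function $\vt$ is integrable and $\cE(0)\le C\|R_0\|^2$. Moreover $\|r\m+\e\Gamma\|_+^2\le C\cE_r/\al$. Gronwall's lemma completes the proof.
\end{proof}

\subsection{The non linear problem}
Take $c<\beta$ in Proposition \ref{lin}, and set
\[
\tn{R}^2=\sup_{t\ge0}e^{2ct}\|R\|_{H^2}^2+\int_0^\infty e^{2ct}\|R\|_{H^2_+}^2\,dt .
\]
If $\cT R=S$, then $\pt_x^\gamma R$ solves the same equation. Its source is $\pt_x^\gamma S$ plus terms $\e^{-2}Q(\pt_x^{\gamma'}F^\app,\pt_x^{\gamma-\gamma'}R)$ with $\gamma'\ne0$. These terms have no mass and no energy, and \eqref{bil} bounds them. Since $\al\ge\e^2$, three applications of Proposition \ref{lin} yield
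\begin{equation}\label{linH2}
\tn{R}\le C\e^{-7}\Big(\|R_0\|_{H^2}+\big\|e^{ct}S\big\|_{L^2_tH^2_-}\Big).
\end{equation}
Apply the Sobolev inequalities to $R/\sqrt W$. By \eqref{dW}, each derivative of the weight costs $\e^{-1/2}$. With \eqref{bil} we get
\begin{equation}\label{sob}
\|R\|_*\le C\e^{-1}\|R\|_{H^2},\qquad\big\|e^{ct}Q(R,\tilde R)\big\|_{L^2_tH^2_-}\le C\e^{-1}\tn{R}\,\tn{\tilde R}.
\end{equation}

\emph{The initial datum.} Let $\chi_0$ be smooth, with $0\le\chi_0\le1$, equal to $1$ on $[0,50]$ and to $0$ on $[100,\infty)$. Put $\chi=\chi_0(E/|\log\e|)$. At $t=0$ define
\[
F_{\rm in}=M+\e\chi G+\chi M(d_0+d_1|v|^2),
\]
where the constants $d_0,d_1$ are chosen so that $F_{\rm in}$ has the total mass and energy of $F^\app$. By \eqref{Gest}, $\|(1-\chi)G\|_{H^2}\le C\e^{20}$. Hence $|d_0|+|d_1|\le C\e^{20}$ and $\|F_{\rm in}-F^\app(0)\|_{H^2}\le C\e^{20}$. On the support of $\chi$ we have $\e|G|/M\le C\e\,e^{100(1-a)|\log\e|}=C\e^{1/2}$. Therefore $F_{\rm in}\ge0$.

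\emph{Existence.} For each of the data in Theorem \ref{th1}, $R_0=F(0)-F^\app(0)$ has zero total mass and energy, and $\|R_0\|_{H^2}\le C\e^{18}$. The right side of \eqref{eqR} also has zero total mass and energy. Consider the map $\tilde R\mapsto R$ defined by
\[
\cT R=\e^{-2}Q(\tilde R,\tilde R)-S^\app,\qquad R(0)=R_0 .
\]
By \eqref{Gest}, \eqref{linH2} and \eqref{sob},
\[
\tn{R}\le C_3\e^{11}+C\e^{-10}\tn{\tilde R}^2 .
\]
The map sends the ball of radius $2C_3\e^{11}$ into itself, with Lipschitz constant $O(\e)$. Its fixed point gives a global solution of \eqref{main} with
\begin{equation}\label{final}
\|F-F^\app\|_*\le C\e^{10}e^{-ct}.
\end{equation}

\emph{Positivity and uniqueness.} Let $F$ and $\tilde F$ be solutions with locally bounded norm $\|\cdot\|_*$. Let $U$ be either the negative part of $F$ or $|F-\tilde F|$, and let $n(t)=\iint U\,dv\,dx$. The operator $Q_d$ does not increase $n$. Therefore, on a bounded time interval and for every $\varrho\ge1$,
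\[
n'\le C_\e\iint\jv U\,dv\,dx\le C_\e\big(\varrho\,n+e^{-c\varrho^2}\big).
\]
Optimizing in $\varrho$ gives $n'\le C_\e\,n\,(1+|\log n|)^{1/2}$. By Osgood's lemma, $n(0)=0$ implies $n\equiv0$. This proves positivity and uniqueness.

\emph{End of the proofs.} By \eqref{final} and Proposition \ref{approx}, $F$ is within $C\e e^{-ct}$ of the Maxwellian built on $Z^*$. In range I, $Z^*$ solves the coupled diffusion equations. In range II it solves $\cN_{\rm II}=0$, and $p=1+O(\e\vt)$. This proves Theorem \ref{th2}. Together with \eqref{Zest}, it also bounds the first term in \eqref{mainest}.

Finally, $w$, $p-1$ and $\rho-\rho^0$ are $O(\delta\vt)$, with their first derivatives. The formula for $\int vG_0\,dv$ then gives
\[
u^\e=-\frac{D(\rho^0)}{\rho^0}\nabla\rho^0+O(\delta e^{-ct})=u^0+O(\delta e^{-ct}).
\]
Expanding the definition of the heat current, we find
\[
q^\e=\tfrac52(w-p\,u^\e)+O(\e e^{-ct})=-\kappa(T^0)\nabla T^0+O(\delta e^{-ct}).
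\]
The proof of Theorem \ref{th1} is complete.\qed

\end{document}
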